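# Exact and Stable Localization from Local Distances with Gross Outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization problem asks for the positions of $n$ sensors in $\mathbb R^d$, given measured distances between nearby pairs. It arises in wireless networks, structural biology and manifold learning. Javanmard and Montanari analyzed a semidefinite relaxation on random geometric graphs with uniformly small errors, and left open the case of grossly incorrect measurements. We determine how many such measurements can be tolerated. First, suppose that each measurement is correct with probability $p>1/2$ and is otherwise chosen by an adversary. We prove that a semidefinite program minimizing unsquared deviations recovers the positions exactly once the average degree is of order $(2p-1)^{-2}\log n$. Neither the value $1/2$ nor this order can be improved by any method. Second, the recovery is stable, at the optimal rate, when the good measurements are noisy. Third, if the adversary also chooses which measurements to corrupt, the critical fraction of outliers per sensor is $1/4$, and every smaller fraction can be corrected stably in polynomial time.

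## 1. Introduction

In the localization problem, unknown points $x_1,\ldots,x_n\in\mathbb R^d$, called sensors, are to be found from measurements

$$m_{ij}=\|x_i-x_j\|^2+z_{ij},\qquad ij\in\mathcal E, \tag{1.1}$$

of some of their squared distances. The solution is defined up to a rigid motion. Applications include wireless networks [4, 7], NMR spectroscopy and manifold learning [13, 21]. In all of them only short distances can be measured. The standard model is therefore the random geometric graph: the sensors are independent and uniform in $[0,1]^d$, and only pairs within distance $r$ are measured.

Without errors, one can embed a small clique and then add the other sensors one by one by lateration [4]. The known perturbation bound for this procedure requires all errors to be small [2]. Semidefinite programming (SDP) uses all measurements at once. Javanmard and Montanari [13] bounded its error on random geometric graphs, again assuming that every $z_{ij}$ is small. Actual range measurements contain outliers, caused by obstacles, reflections and faulty devices. The analysis of grossly incorrect measurements is posed as an open direction in [13, Section 3].

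We treat this problem with the least unsquared deviation (LUD) approach that Wang and Singer [20] developed for synchronization of rotations. They split a perturbation of the true Gram matrix into three parts, bound the positive semidefinite part by its trace, and show that the "loss" on the good edges exceeds the "gain" on the bad edges. Their proof relies on the expansion of complete and Erdős–Rényi graphs. A geometric graph expands poorly, and its realization can bend into an extra dimension at very little cost. We show that gain and loss can nevertheless be compared locally, up to a factor arbitrarily close to one. This leads to the following results.

- If the outliers occur at random pairs and have arbitrary values, LUD is exact for every outlier probability below $1/2$, at the optimal order of the average degree (Theorem 4.1 and Proposition 4.2).
- In the same regime, noise of average size $\Delta$ on the good pairs causes an error $O(\Delta/r^2)$ (Theorem 5.1).
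- If the outliers only overestimate distances, a tilted loss tolerates every outlier probability below $1$ (Theorem 6.1).
- If the outliers occur at arbitrary pairs, the critical fraction per sensor is $1/4$. A local cleaning step followed by LUD works for every smaller fraction (Theorem 7.1).

To our knowledge, no sharp outlier threshold was known for this model.

Section 2 reviews earlier guarantees, and Section 3 describes the relaxation. Exact recovery is proved in Section 4 and stability in Section 5. Sections 6 and 7 treat signed and worst-case outliers, and Section 8 is a summary. The lower bounds and two geometric lemmas are proved in the appendices.

The dimension $d$ is fixed. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change between occurrences. For a matrix $A$ we write $\|A\|_1=\sum_{i,j}|A_{ij}|$ and $\|A\|_{\max}=\max_{i,j}|A_{ij}|$, and $\|A\|_2$ is the spectral norm.

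## 2. Earlier Relaxations and Guarantees

### 2.1. Semidefinite programming relaxation

Let $\bar x$ be the centroid of the sensors and let $G^*_{ij}=\langle x_i-\bar x,x_j-\bar x\rangle$. The squared distances are linear in $G^*$. Dropping the constraint on the rank leaves the convex feasible set

$$\{G\in\mathbb R^{n\times n}:\ G\succeq0,\ G\mathbf 1=0\}.$$

This relaxation was applied to sensor networks by Biswas and Ye [7]. So and Ye [17] characterized its exactness for noiseless data. A solution $\hat G$ is rounded to a matrix $\hat X\in\mathbb R^{n\times d}$ such that $\hat X\hat X^T$ is a best rank-$d$ approximation of $\hat G$. As in [13], we measure the error by

$$\operatorname{err}(\hat X)=n^{-2}\|\hat X\hat X^T-G^*\|_1 .$$

Javanmard and Montanari minimize the trace subject to fitting every measurement within $\Delta$. For $r\ge10\sqrt d(\log n/n)^{1/d}$ and $\max|z_{ij}|\le\Delta$, they prove that $\operatorname{err}(\hat X)\le C(nr^d)^5\Delta/r^4$ with high probability. One large outlier makes this bound vacuous. They also observe that errors of size $\Delta$ can imitate a dilation. Hence a method with no outside knowledge of the scale has a worst-case error of order at least $\Delta/r^2$.

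### 2.2. Methods for outliers

Ekambaram, Fanti and Ramchandran [11] give an SDP for non-line-of-sight errors, which is exact when the instance satisfies a condition called non-contractibility. Deng and Wang [10] recover a configuration from a complete distance matrix with sufficiently sparse outliers. Kundu, Tasissa and Cai [14] treat corrupted distances to a set of anchors whose mutual distances are exact. Applied clique by clique, methods for complete matrices may be expected to tolerate a small fraction of outliers in a geometric graph. They do not identify the critical fraction.

## 3. Least Unsquared Deviation (LUD) for Localization

We study the convex program

$$\min_{G\succeq0,\ G\mathbf 1=0}\ F(G)=\sum_{ij\in\mathcal E}\big|G_{ii}+G_{jj}-2G_{ij}-m_{ij}\big|-\lambda\operatorname{Tr}G, \tag{3.1}$$

where the pairs are unordered and $\lambda\ge0$. The absolute values limit the influence of each outlier. The trace term discourages bending and is needed only for stability.

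The ingredients of (3.1) are known. The unsquared loss appears in [7, 9], a term that spreads the points appears in [21], and the two are combined in [6]. Our contribution is the analysis.

## 4. Exact Recovery of the Gram Matrix

### 4.1. Main theorem

Let $x_1,\ldots,x_n$ be independent and uniform in $[0,1]^d$, let $0<r\le\sqrt d$, and let $\mathcal E_r$ be the set of pairs within distance $r$. Each pair in $\mathcal E_r$ is measured with probability $q$, and each measured pair is good with probability $p$, all independently. Put

$$\kappa=qnr^d,\qquad \theta=2p-1 .$$

The average degree is of order $\kappa$. The case $q=1$ is the random geometric graph, and $r=\sqrt d$ gives the Erdős–Rényi graph.

An adversary sees the positions and all these random choices. It may select an additional set $\mathcal H\subseteq\mathcal E$ to corrupt. Let $\mathcal E_c$ be the set of good pairs outside $\mathcal H$. The adversary then chooses the errors $z_{ij}$ on $\mathcal E\setminus\mathcal E_c$ without restriction.

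**Theorem 4.1.** *There are $C_0,c_0>0$, depending only on $d$, with the following property. Suppose that*

$$\theta>0,\qquad \kappa\ge C_0\theta^{-2}\log n,\qquad 0\le\lambda\le c_0\theta\kappa r^2 . \tag{4.1}$$

*Then, with probability at least $1-2n^{-2}$, the following holds for every $\mathcal H$ with at most $c_0\theta\kappa$ pairs at each sensor and for all errors that vanish on $\mathcal E_c$: the matrix $G^*$ is the unique solution of (3.1).*

The first two conditions in (4.1) are optimal.

**Proposition 4.2.** *Suppose that $p\le1/2$, or that $p\in(1/2,3/4]$ is fixed and $\kappa\le c\theta^{-2}\log n$ for a sufficiently small $c=c(d)$. Then there is an adversary with $\mathcal H=\emptyset$ against which every estimator recovers $G^*$ with probability at most $1/2+o(1)$.*

The proof is in Appendix A. For $p>3/4$, a degree of order $\log n$ is already needed to avoid isolated sensors.

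### 4.2. Proof of Theorem 4.1

Write a feasible $G$ as the Gram matrix of vectors $y_1,\ldots,y_n\in\mathbb R^n$, and set

$$D_{ij}=\|y_i-y_j\|^2-\|x_i-x_j\|^2,\qquad N=\sum_{e\in\mathcal E_r}|D_e| .$$

With $J=I-\mathbf 1\mathbf 1^T/n$ we have $G-G^*=-\frac12JDJ$. Therefore

$$\|G-G^*\|_1\le2\|D\|_1,\qquad \operatorname{Tr}G-\operatorname{Tr}G^*=\frac1{2n}\sum_{i,j}D_{ij}. \tag{4.2}$$

For a fixed $G$, the expected loss on the good pairs is $pqN$, and the expected gain on the bad pairs is at most $(1-p)qN$. We must make this comparison uniform in $G$. To do so, we decompose $D$ on windows of diameter $O(r)$ and show that its total size over all windows is $O(N)$.

#### 4.2.1. Fixing the configuration

Divide the cube into cubic *cells* of side $\rho=1/\lceil4\sqrt d/r\rceil$, and put $k=n\rho^d$. Then

$$\frac r{5\sqrt d}\le\rho\le\frac r{4\sqrt d},\qquad c\kappa\le qk\le\kappa .$$

Divide each cell into $3^d$ equal subcells. Call the configuration *regular* if every subcell contains between $3^{-d}k/2$ and $2\cdot3^{-d}k$ sensors. By Chernoff's bound and (4.1), this has probability at least $1-n^{-2}$ when $C_0$ is large. We fix a regular configuration. Every ball of radius $4r$ then meets at most $C$ cells and contains at most $Ck$ sensors.

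A *patch* is a set of sensors of diameter at most $3r$ that contains all the sensors of some cell. For a set $W$ of sensors with mean $\bar x_W$ and empirical covariance $\Sigma_W$, define

$$w_l(\zeta)=\frac{1+(\zeta-\bar x_W)^T\Sigma_W^{-1}(x_l-\bar x_W)}{|W|},\qquad l\in W .$$

These least squares weights satisfy

$$\sum_{l\in W}w_l(\zeta)=1,\qquad\sum_{l\in W}w_l(\zeta)x_l=\zeta. \tag{4.3}$$

Local affine relations of this kind are also used in [13, 16].

**Lemma 4.3.** *If $W$ is a patch and $\|\zeta-\bar x_W\|\le3r$, then $|w_l(\zeta)|\le C/k$. If $W$ consists of all sensors and $\zeta\in[0,1]^d$, then $|w_l(\zeta)|\le C/n$.*

*Proof.* Let $v$ be a unit vector. In a cell whose sensors belong to $W$, take the two opposite corner subcells determined by the signs of $v$. If $x_i$ lies in one and $x_j$ in the other, then $|\langle v,x_i-x_j\rangle|\ge\rho/3$. Each subcell holds at least $c|W|$ sensors, so

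$$v^T\Sigma_Wv=\frac1{2|W|^2}\sum_{i,j\in W}\langle v,x_i-x_j\rangle^2\ge cr^2 .$$

This proves the first claim. For the second, use the corner cubes of side $1/3$ in $[0,1]^d$. ∎

#### 4.2.2. Decomposing the perturbation

Let $W$ be a patch or the set of all sensors. The matrix $\Pi=(w_l(x_i))_{i,l\in W}$ is the orthogonal projection of $\mathbb R^W$ onto the affine functions of position. A superscript $W$ denotes restriction to $W\times W$. In analogy with [20], write

$$D^W=P+Q-2T,$$

where

$$P=\Pi D^W\Pi,\qquad Q=\Pi D^W(I-\Pi)+(I-\Pi)D^W\Pi,\qquad T=-\tfrac12(I-\Pi)D^W(I-\Pi).$$

**Lemma 4.4.** *We have $T=(I-\Pi)G^W(I-\Pi)\succeq0$ and $\operatorname{Tr}T\le C\|D^W\|_1/|W|$. If $W$ is a patch, then every symmetric matrix $S$ satisfies*

$$|\langle S,D^W\rangle|\le\frac Ck\big(k\|\Pi S\|_{\max}+\|S\|_2\big)\|D^W\|_1. \tag{4.4}$$

*Proof.* Let $\delta$ be the diagonal of $G-G^*$, so that $D=\delta\mathbf 1^T+\mathbf 1\delta^T-2(G-G^*)$. On $W$, the matrix $I-\Pi$ annihilates $\mathbf 1$ and the columns of $G^*$. This gives the formula for $T$.

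Both $D^W$ and $Q$ have zero trace. Hence $2\operatorname{Tr}T=\operatorname{Tr}P=\langle\Pi,D^W\rangle$, and Lemma 4.3 gives the trace bound. Finally,

$$\langle S,D^W\rangle=2\langle\Pi S,D^W\rangle-\langle\Pi S\Pi,D^W\rangle-2\langle S,T\rangle .$$

Here $\|\Pi S\Pi\|_{\max}\le C\|\Pi S\|_{\max}$ by Lemma 4.3, and $|\langle S,T\rangle|\le\|S\|_2\operatorname{Tr}T$. ∎

#### 4.2.3. Observations on $D$

A patch may contain pairs outside $\mathcal E_r$. The next lemma controls these pairs, as well as distant ones, in terms of $N$.

**Lemma 4.5.** *For every feasible $G$ there are numbers $b_i\ge0$ such that*

$$|D_{ij}|\le b_i+b_j\ \text{ whenever }\|x_i-x_j\|\le3r,\qquad\sum_ib_i\le\frac{CN}k. \tag{4.5}$$

*Moreover,*

$$\sum_{i,j}\max(D_{ij},0)\le\frac{CnN}{kr^2},\qquad\|D\|_1\le\frac{CnN}{kr^4}. \tag{4.6}$$

*Proof.* For a sensor $i$ and a cell $\mathcal C$, put

$$a_i=\frac1k\sum_{j:\,ij\in\mathcal E_r}|D_{ij}|,\qquad \bar a_{\mathcal C}=\frac1k\sum_{x_i\in\mathcal C}a_i .$$

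Then $\sum_ia_i=2N/k$ and $\sum_{\mathcal C}\bar a_{\mathcal C}=2N/k^2$.

Fix $i\ne j$ and an integer $\ell\ge3$ with $\|x_i-x_j\|\le\ell\rho$. For $0\le t\le\ell$, let $\zeta_t=x_i+(t/\ell)(x_j-x_i)$, and let $\mathcal C_t$ be a cell containing $\zeta_t$. Let $f_0,f_\ell\in\mathbb R^n$ be the indicator vectors of $i$ and $j$. For $0<t<\ell$, let $f_t$ be the vector $w(\zeta_t)$ formed from the sensors of $\mathcal C_t$, extended by zero.

If $|s-t|\le2$, all sensors in the supports of $f_s$ and $f_t$ are within distance $2\rho+2\sqrt d\rho\le r$ of each other. For such $s,t$ with $0<t<\ell$, Lemma 4.3 gives

$$|f_s^TDf_t|\le\begin{cases}Ca_i,&s=0,\\ C\bar a_{\mathcal C_s},&0<s<\ell,\\ Ca_j,&s=\ell .\end{cases} \tag{4.7}$$

Also $f_0^TDf_0=f_\ell^TDf_\ell=0$. Define

$$u_t=\sum_l(f_t-f_{t-1})_l\,y_l,\qquad\alpha_t=\|u_t\|^2-\frac{\|x_i-x_j\|^2}{\ell^2},\qquad\beta_t=\|u_{t+1}-u_t\|^2 ,$$

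with $1\le t\le\ell$ for $u_t,\alpha_t$ and $1\le t<\ell$ for $\beta_t$. For any vector $g$ whose entries sum to zero,

$$-\tfrac12g^TDg=\Big\|\sum_lg_ly_l\Big\|^2-\Big\|\sum_lg_lx_l\Big\|^2 .$$

By (4.3), this equals $\alpha_t$ for $g=f_t-f_{t-1}$, and it equals $\beta_t$ for $g=f_{t+1}-2f_t+f_{t-1}$. Expanding and using (4.7), we get

$$\sum_t|\alpha_t|+\sum_t\beta_t\le CA_{ij},\qquad A_{ij}:=a_i+a_j+\sum_{0<t<\ell}\bar a_{\mathcal C_t}.$$

Since $\sum_tu_t=y_j-y_i$, we have the identity

$$D_{ij}=\ell\sum_t\alpha_t-\sum_{s<t}\|u_s-u_t\|^2 .$$

By Cauchy–Schwarz, each term of the last sum is at most $\ell\sum_t\beta_t$. Therefore

$$-C\ell^3A_{ij}\le D_{ij}\le C\ell A_{ij}. \tag{4.8}$$

For pairs within distance $3r$, take $\ell=\lceil15\sqrt d\rceil$. The first part of (4.5) then holds with $b_i=C(a_i+\sum\bar a_{\mathcal C})$, where the sum runs over the cells within distance $3r$ of $x_i$. Each cell is counted for at most $Ck$ sensors, which gives the second part.

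For general pairs, take $\ell=\lceil\sqrt d/\rho\rceil\le C/r$. Fix a cell $\mathcal C$. Given $i$ and $t\ge\ell/2$, the condition $\zeta_t\in\mathcal C$ confines $x_j$ to a cube of side at most $2\rho$. This leaves at most $Ck$ choices of $j$. For $t<\ell/2$, exchange the roles of $i$ and $j$. Thus $\mathcal C$ occurs for at most $C\ell nk$ triples $(i,j,t)$, and

$$\sum_{i\ne j}A_{ij}\le 2n\sum_ia_i+C\ell nk\sum_{\mathcal C}\bar a_{\mathcal C}\le\frac{C\ell nN}k .$$

Summing (4.8) proves (4.6). ∎

#### 4.2.4. Comparing the "gain" with the "loss"

We use symmetrization and contraction, as is standard for sampling in $\ell_1$ [18]. The three inequalities we need are stated below. In them $\sigma_e$ are independent uniform signs and $s\ge1$.

- *Symmetrization* [15, Lemma 6.3]. For independent bounded random functions $\phi_e$ on a common index set,
$$\Big\|\sup_t\Big|\sum_e(\phi_e(t)-\mathbb E\phi_e(t))\Big|\Big\|_{L^s}\le2\Big\|\sup_t\Big|\sum_e\sigma_e\phi_e(t)\Big|\Big\|_{L^s}.$$
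- *Contraction* [15, Theorem 4.12]. If the functions $\phi_e:\mathbb R\to\mathbb R$ are $1$-Lipschitz and vanish at $0$, and $t=(t_e)$ ranges over a bounded set, then
$$\Big\|\sup_t\Big|\sum_e\sigma_e\phi_e(t_e)\Big|\Big\|_{L^s}\le2\Big\|\sup_t\Big|\sum_e\sigma_et_e\Big|\Big\|_{L^s}.$$
- *Bernstein's inequality* [19, Theorem 1.4]. For independent centered symmetric $m\times m$ matrices $X_e$ with $\|X_e\|_2\le b$ and $\|\sum\mathbb EX_e^2\|_2\le v$,
$$\mathbb P\Big(\Big\|\sum X_e\Big\|_2\ge u\Big)\le2m\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).$$

Let $\xi_e$ be the indicator that $e\in\mathcal E_r$ is measured.

**Lemma 4.6.** *Let $\psi_e$, $e\in\mathcal E_r$, be independent random functions, independent of $(\xi_e)$, each of the form $t\mapsto a|t|+bt$ with $|a|+|b|\le2$. If $qk\ge\log n$, then with probability at least $1-n^{-2}$ every feasible $G$ satisfies*

$$\Big|\sum_{e\in\mathcal E_r}\big(\xi_e\psi_e(D_e)-q\,\mathbb E\psi_e(D_e)\big)\Big|\le C\sqrt{\frac{\log n}\kappa}\;qN .$$

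*Proof.* The claim is trivial when $N=0$. Let $Z$ be the supremum of the left side divided by $N$, over all feasible $G$ with $N>0$. The functions $\psi_e$ are positively homogeneous, so $\xi_e\psi_e(D_e)/N=\psi_e(\xi_eD_e/N)$. Symmetrization, followed by contraction conditionally on $(\xi_e,\psi_e)$, gives

$$\|Z\|_{L^s}\le8\,\Big\|\sup_G\frac1N\Big|\sum_e\sigma_e\xi_eD_e\Big|\Big\|_{L^s}. \tag{4.9}$$

The *window* of a cell is the set $W$ of sensors within distance $r$ of that cell. It is a patch, and each sensor lies in at most $C$ windows. By (4.5),

$$\sum_W\|D^W\|_1\le Ck\sum_ib_i\le CN .$$

Assign each pair $ij\in\mathcal E_r$ with $i<j$ to the window of the cell of $x_i$. Let $S_W$ be the symmetric matrix with entries $\sigma_e\xi_e$ on the pairs assigned to $W$, and zero elsewhere. By (4.4), every feasible $G$ satisfies

$$\Big|\sum_e\sigma_e\xi_eD_e\Big|=\frac12\Big|\sum_W\langle S_W,D^W\rangle\Big|\le\frac{CV}kN,\qquad V:=\max_W\big(k\|\Pi_WS_W\|_{\max}+\|S_W\|_2\big).$$

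The variable $V$ does not depend on $G$. Each entry of $k\Pi_WS_W$ is a sum of independent centered variables that are bounded by $C$ and have total variance at most $Cqk$. The matrix $S_W$ is a sum of independent centered matrices of norm at most $1$. The sum of their expected squares is diagonal, with entries at most $Cqk$. There are at most $n$ windows, so Bernstein's inequality yields

$$\mathbb P(V\ge u)\le4n^3\exp\Big(-\frac{cu^2}{qk+u}\Big).$$

Take $s=\lceil2\log n\rceil$. Integrating this tail and using $qk\ge\log n$ gives $\|V\|_{L^s}\le C\sqrt{qk\log n}$. By (4.9), $\|Z\|_{L^s}\le Cq\sqrt{\log n/\kappa}$. Markov's inequality gives $\mathbb P(Z>3\|Z\|_{L^s})\le3^{-s}\le n^{-2}$. ∎

#### 4.2.5. Finishing the proof

For use in Section 5 we allow errors on $\mathcal E_c$, and put $\eta=\sum_{e\in\mathcal E_c}|z_e|$. We may suppose that the coin deciding whether a pair is good is tossed for every $e\in\mathcal E_r$. Let $\psi_e(t)=|t|$ if $e$ is good and $\psi_e(t)=-|t|$ otherwise, so that $\mathbb E\psi_e(t)=\theta|t|$.

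When $G^*$ is replaced by $G$, the term of a measured pair $e$ changes by

$$|D_e-z_e|-|z_e|\ \ge\ \psi_e(D_e)-2|D_e|\,\mathbf 1_{e\in\mathcal H}-2|z_e|\,\mathbf 1_{e\in\mathcal E_c}. \tag{4.10}$$

If $C_0$ is large, then on the event of Lemma 4.6,

$$\sum_{e\in\mathcal E}\psi_e(D_e)\ge\tfrac34\theta qN .$$

If $c_0$ is small, then (4.5) bounds the effect of $\mathcal H$:

$$2\sum_{e\in\mathcal H}|D_e|\le2c_0\theta\kappa\sum_ib_i\le\tfrac14\theta qN .$$

Again for small $c_0$, equations (4.1), (4.2) and (4.6) bound the gain from the trace term:

$$\lambda(\operatorname{Tr}G-\operatorname{Tr}G^*)=\frac\lambda n\sum_{i,j}\max(D_{ij},0)-\frac\lambda{2n}\|D\|_1\le\tfrac14\theta qN-\frac\lambda{2n}\|D\|_1 .$$

Altogether, every feasible $G$ satisfies

$$F(G)-F(G^*)\ \ge\ \tfrac14\theta qN+\frac\lambda{2n}\|D\|_1-2\eta. \tag{4.11}$$

The two events used do not depend on the adversary, and together they have probability at least $1-2n^{-2}$. By (4.2) and (4.6), $N>0$ whenever $G\ne G^*$. Setting $\eta=0$ proves Theorem 4.1. ∎

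## 5. Stability of LUD

We now let the adversary perturb the good measurements too. The expected number of measurements is of order $n\kappa$, so the parameter $\Delta$ below bounds the noise per measurement on average. The program does not need to know it.

**Theorem 5.1.** *Assume (4.1) and $\lambda\ge c_0\theta\kappa r^2/2$. With probability at least $1-2n^{-2}$, the following holds for every $\mathcal H$ as in Theorem 4.1, every $\Delta\ge0$, and all errors with $\sum_{e\in\mathcal E_c}|z_e|\le\Delta n\kappa$. The program (3.1) has a solution, and every solution $\hat G$ and its rounding $\hat X$ satisfy*

$$n^{-2}\|\hat G-G^*\|_1+\operatorname{err}(\hat X)\le\frac{C\Delta}{\theta r^2}.$$

*Proof.* By (4.2) and (4.11), the sublevel sets of $F$ in the feasible set are bounded, so a minimizer exists. For a minimizer, (4.11) gives

$$n^{-2}\|D\|_1\le\frac{4\Delta\kappa}\lambda\le\frac{C\Delta}{\theta r^2}.$$

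With (4.2), this bounds $\hat G-G^*$.

For the rounding, apply Lemma 4.4 with $W$ the set of all sensors. The projection $\Pi$ has rank $d+1$, and its range contains $\mathbf 1\in\ker\hat G$. So $\operatorname{Tr}(\Pi\hat G)$ is at most the sum of the $d$ largest eigenvalues of $\hat G$. It follows that the positive semidefinite matrix $R=\hat G-\hat X\hat X^T$ satisfies $\operatorname{Tr}R\le\operatorname{Tr}T$. Since $|R_{ij}|\le(R_{ii}+R_{jj})/2$, we obtain $\|R\|_1\le n\operatorname{Tr}T\le C\|D\|_1$. ∎

For fixed $p>1/2$, this matches the dilation lower bound recalled in Section 2.1. The outliers therefore cost only a constant factor.

## 6. A Generalization to Signed Outliers

A blocked line of sight lengthens the path of a signal, so the resulting error is positive. Information of this kind allows the outliers to form a majority.

Suppose that each measured pair is independently good, long, short or unrestricted, with probabilities $p,p_+,p_-,p_0$. Outside $\mathcal H$, the adversary must choose $z_e\ge0$ on long pairs and $z_e\le0$ on short pairs. In (3.1), replace the loss $|t|$ by $|t|+\tau t$, where $|\tau|\le1$.

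**Theorem 6.1.** *Theorems 4.1 and 5.1 hold for this model and this loss, with*

$$\theta=p-p_0-|\tau-p_++p_-| .$$

*Proof.* The term of a pair now changes by $|D_e-z_e|-|z_e|+\tau D_e$. This is at least the right side of (4.10) if, for the four types in order, we take

$$\psi_e(t)=|t|+\tau t,\qquad(\tau-1)t,\qquad(\tau+1)t,\qquad-|t|+\tau t .$$

Lemma 4.6 applies to these functions, and $\mathbb E\psi_e(t)\ge\theta|t|$. Hence (4.11) holds, and both theorems follow from it as before. ∎

If all outliers are long, the choice $\tau=1-p$ gives $\theta=p$. If they are long or short with equal probability, so does $\tau=0$. In both cases a proportion $p\ge\sqrt{C_0\log n/\kappa}$ of correct measurements suffices for exact recovery.

## 7. A Generalization to Worst-Case Outliers

### 7.1. Main theorem

Theorem 4.1 with $p=1$ shows that LUD tolerates a small constant fraction of arbitrarily placed outliers at each sensor. We now find the largest fraction that any method can tolerate.

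Let $q=1$. Let $\Gamma_i$ be the set of sensors within distance $r$ of $x_i$, including $i$ itself, with $m_{ii}=z_{ii}=0$. Call a pair *bad* if $|z_{ij}|>\Delta$, and assume only that

$$\#\{j\in\Gamma_i:\ ij\text{ is bad}\}\le\gamma|\Gamma_i|\qquad\text{for every }i. \tag{7.1}$$

**Theorem 7.1.** *For each fixed $\gamma\in(0,1)$ with $\gamma\ne1/4$, there is $K=K(d,\gamma)$ such that the following holds when $nr^d\ge K\log n$.*

1. *Let $\gamma<1/4$. With probability at least $1-3n^{-2}$ over the positions, for all $0\le\Delta\le r^2/K$ and all errors satisfying (7.1), the algorithm below returns $\hat X$ with $\operatorname{err}(\hat X)\le K\Delta/r^2$. In particular, it is exact when $\Delta=0$.*
2. *Let $\gamma>1/4$. There is an adversary obeying (7.1) with $\Delta=0$ against which every estimator recovers $G^*$ with probability at most $1/2+o(1)$.*

Part 2 is proved in Appendix A.

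### 7.2. Cleaning the measurements

The algorithm guesses a sample of bounded size and extends it by voting, in the manner of [3, 12]. It is given $r$ and $\Delta$, and uses constants $s_0,K_1,K_2,K_3$ that depend on $d$ and $\gamma$. Two points $y,y'\in\mathbb R^d$ *fit $ij$ within $t$* if $\big|\|y-y'\|^2-m_{ij}\big|\le t$.

For each sensor $o$, run through all sets $S$ of at most $s_0$ sensors and all sets $\mathcal F$ of measured pairs inside $S$, and do the following.

1. Find points $y_j\in\mathbb R^d$, $j\in S$, that fit every pair of $\mathcal F$ within $\Delta$. If there are none, go to the next choice.
2. For every sensor $i$, find $y_i'$ such that $y_i',y_j$ fit $ij$ within $K_1\Delta$ for at least $2/3$ of the $j\in S\cap\Gamma_i$.
3. For every sensor $i$, find $y_i''$ such that $y_i'',y_j'$ fit $ij$ within $K_2\Delta$ for at least $2/3$ of the $j\in\Gamma_i$.
4. Accept if, for every $i$ within two hops of $o$, the points $y_i'',y_j''$ fit $ij$ within $K_3\Delta$ for at least $3/4$ of the $j\in\Gamma_i$.

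In steps 2 and 3, use an arbitrary point if no suitable one exists. At the first acceptance, record $\tilde m_{oj}=\|y_o''-y_j''\|^2$ for all $j\in\Gamma_o$ with $j>o$. Finally, solve (3.1) with the data $\tilde m$ and $\lambda=c_0\kappa r^2$, and round the solution.

Each search in steps 1–3 involves $O(n)$ quadratic inequalities in a bounded number of variables. For such a system, a point realizing each feasible sign pattern can be computed in polynomially many operations [5, Chapter 13]. The algorithm thus uses one SDP and polynomially many real operations, including the extraction of roots of polynomials of bounded degree. The exponent depends on $d$ and $\gamma$.

### 7.3. Proof of Theorem 7.1, part 1

Fix $o$. Translate and rescale so that $x_o=0$ and $r=1$, which replaces $\Delta$ by $\Delta/r^2$. The unit cube becomes a cube $\Omega$ of side at least $1/\sqrt d$. Write $B(a,t)$ for a closed ball and $B_t=B(0,t)$.

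Divide every cell into $L^d$ equal *boxes*, where $L$ is a large constant. The boxes have diameter $h\le1/(4L)$ and volume $v$ of order $L^{-d}$. A set $Z$ of sensors is *even with density $\mu$* if it lies in the boxes that meet $B_7$ and has between $\mu v/2$ and $2\mu v$ members in each of them. We identify sensors with their positions when intersecting with balls. The next two lemmas are proved in Appendix B.

**Lemma 7.2.** *For each $\beta>0$ there is $C_\beta$ such that the following holds for all sufficiently large $L$. Let $Z$ be even with density $\mu$, and let $A\subseteq Z$ with $|A|\ge\beta\mu$.*

*(a) All coefficients of a polynomial $f$ of degree at most $2$ are bounded in absolute value by $C_\beta\max_{j\in A}|f(x_j)|$.*

*(b) Let $x,y,y_j\in\mathbb R^d$ and $\eta\le1$. Suppose that every $j\in A$ satisfies $\|x-x_j\|\le1$, $\|y_j-x_j\|\le\eta$ and $\big|\|y-y_j\|^2-\|x-x_j\|^2\big|\le\eta$. Then $\|y-x\|\le C_\beta\eta$.*

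**Lemma 7.3.** *For each $\omega\in(0,1/2)$ there is $C_\omega$ such that the following holds for all sufficiently large $L$. Let $Z$ be even, $R\in\{1,5\}$, $\eta\le1/C_\omega$, and $y_i\in\mathbb R^d$ for $i\in Z$. Suppose that every $i\in Z\cap B_{R+1/2}$ satisfies*

$$\big|\|y_i-y_j\|^2-\|x_i-x_j\|^2\big|\le\eta$$

*for at least a fraction $1/2+\omega$ of the $j\in Z\cap\Gamma_i$. Then, after a rigid motion of the $y_i$, we have $\|y_i-x_i\|\le C_\omega\eta$ for all $i\in Z\cap B_R$.*

We choose first $L$, then $K_1,K_2,K_3$, and finally $K$. Implied constants below depend on $d$ and $\gamma$. By Chernoff's bound, with probability at least $1-n^{-2}$ every box contains between $0.95\kappa v$ and $1.05\kappa v$ sensors. This event does not depend on $o$. On it, the set $Z_0$ of all sensors in the boxes meeting $B_7$ is even with density $\kappa$.

*A representative sample exists.* Form $S$ by choosing one sensor uniformly and independently from each box that meets $B_7$. Then $S$ is even with density $1/v$, and $|S|\le s_0:=CL^d$. Call a sensor $i\in B_6$ *unlucky* if $ij$ is bad for more than a third of the $j\in S\cap\Gamma_i$.

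Let $\nu_i\ge cL^d$ be the number of boxes contained in $B(x_i,1)$, so that $|S\cap\Gamma_i|\ge\nu_i$. For large $L$, at most $1.05\nu_i$ boxes meet this ball. The number of bad pairs from $i$ to $S$ is therefore a sum of at most $1.05\nu_i$ independent indicators, with mean at most

$$\frac{|\Gamma_i|/4}{0.95\kappa v}\le\frac{1.05^2}{4\cdot0.95}\,\nu_i<0.3\,\nu_i .$$

By Hoeffding's inequality, $i$ is unlucky with probability at most $\exp(-cL^d)$. The same bound holds conditionally on $i\in S$.

The expected number of unlucky sensors is thus at most $s_0\exp(-cL^d)$ in $S$, and at most $C\kappa\exp(-cL^d)$ overall. Also $|\Gamma_i|\ge c\kappa$ for all $i$. For large $L$, Markov's inequality gives a sample $S$ with no unlucky member and with at most $\min_i|\Gamma_i|/12$ unlucky sensors overall.

*This sample is accepted.* Take this $S$, and let $\mathcal F$ be its measured pairs that are not bad. The true positions solve step 1, and any solution reproduces the true squared distances on $\mathcal F$ within $2\Delta$. Apply Lemma 7.3 with $Z=S$, $\omega=1/6$ and $R=5$. After a rigid motion, which we also apply to $y'$ and $y''$, we have $y_j=x_j+O(\Delta)$ on $S\cap B_5$.

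Let $i\in B_4$ be a sensor that is not unlucky. For large $K_1$, the point $x_i$ is admissible in step 2. Any admissible point fits at least $|S\cap\Gamma_i|/3$ pairs that are not bad. Lemma 7.2(b) gives $y_i'=x_i+O(\Delta)$.

Now let $i\in B_3$. For at least a fraction $3/4-1/12=2/3$ of the $j\in\Gamma_i$, the pair $ij$ is not bad and $j$ is not unlucky. The same argument, with $Z_0$ in place of $S$ and $K_2$ large, gives $y_i''=x_i+O(\Delta)$. Step 4 involves only sensors in $B_3$, so it accepts when $K_3$ is large.

*Every accepted candidate is correct.* A sensor $i\in B_{3/2}$ is within two hops of $o$, through a sensor in the box containing $x_i/2$. So an accepted candidate fits at least $(3/4-\gamma)|\Gamma_i|$ pairs at $i$ that are not bad. Apply Lemma 7.3 with

$$Z=Z_0,\qquad R=1,\qquad\omega=\tfrac14-\gamma,\qquad\eta=(K_3+1)\Delta .$$

It gives $\tilde m_{oj}=\|x_o-x_j\|^2+O(\Delta)$ for every recorded pair.

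The last bound is unchanged when we return to the original scale, and it holds for every $o$. A regular configuration has $|\mathcal E_r|\le Cn\kappa$. Theorem 5.1 with $p=q=1$ completes the proof. ∎

## 8. Summary

We carried the gain and loss analysis of LUD from synchronization to localization on random geometric graphs. When outliers of arbitrary value occur at random pairs, a single SDP is exact and stable for every outlier probability below $1/2$, at the optimal order of the degree. When the corrupted pairs are also adversarial, the critical fraction is $1/4$. Both thresholds hold against all estimators.

Our constants are not optimized, and we report no numerical experiments. The cleaning step of Section 7 runs in polynomial time but is far from practical. It remains open whether a single convex program of moderate size reaches the fraction $1/4$. Our proofs also use straight segments between sensors, so deployment regions with holes need a further argument.

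## Appendix A. Lower bounds

With probability $1-O(n^{-2})$, no pairwise distance lies within $n^{-4}$ of $r$. On this event, moving each sensor by at most $t=n^{-4}/2$ does not change $\mathcal E_r$.

**Proof of Proposition 4.2.** Cut the cube into slabs of width $t$ along the first coordinate, and match them in adjacent pairs. Let $x_i'$ be the translate of $x_i$ into the matching slab. For a set $I$ of sensors, reveal to the estimator the positions outside $I$ and the unordered pairs $\{x_i,x_i'\}$ for $i\in I$.

With probability $1-o(1)$, all $2^{|I|}$ compatible configurations have the same set $\mathcal E_r$. This event is determined by the revealed data. Given these data and $\mathcal E$, the true choices are then independent fair bits. Almost surely, different choices give different Gram matrices. The adversary will report every pair not touching $I$ correctly.

For $p\le1/2$, take $I=\{1\}$. On a bad pair $1j$, report $\|x_1'-x_j\|^2$ with probability $p/(1-p)$, and $-1$ otherwise. Each of the two candidate distances is then reported with probability $p$. The data are independent of the unknown bit, which proves the claim.

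For fixed $p\in(1/2,3/4]$, take $|I|=\lfloor n^{1/3}\rfloor$. Since $\kappa=O(\log n)$, with probability $1-o(1)$ no pair inside $I$ is measured. By Markov's inequality, with probability at least $3/4$ at least half of the sensors in $I$ have degree at most $C\kappa$.

On each bad pair $ij$ with $i\in I$, report $\|x_i'-x_j\|^2$. The bits are then independent under the posterior, and the best estimator takes a majority vote at each sensor. At a sensor of degree $\ell\le C\kappa$, this vote fails with probability at least

$$\frac12\binom\ell{\lceil\ell/2\rceil}(1-p)^{\lceil\ell/2\rceil}p^{\lfloor\ell/2\rfloor}\ge\frac{(1-\theta^2)^{\ell/2}}{4(\ell+1)}\ge\frac{e^{-\theta^2\ell}}{4(\ell+1)}\ge n^{-1/4},$$

provided that $c$ is small and $n$ is large. The votes are independent, so the total success probability is at most $1/4+(1-n^{-1/4})^{|I|/2}+o(1)=1/4+o(1)$. ∎

**Proof of Theorem 7.1, part 2.** We split a cut between two explanations. This is a standard obstruction; see [1] for its use in ranking.

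Obtain $x'$ from $x$ by adding $t$ to every first coordinate that exceeds $1/2$. The law of $x'$ is within total variation $O(nt)$ of the law of $x$. With probability $1-o(1)$, the two configurations have the same graph and different Gram matrices. Their distances differ only on pairs that cross the midplane.

Color these pairs red or blue by fair coins. Report the distances of $x'$ on the red pairs and those of $x$ on all other pairs.

Given $x_i$, a neighbor of $i$ lies across the midplane with probability at most $1/2$. Indeed, reflection in the midplane maps the far part of $B(x_i,r)\cap[0,1]^d$ into the near part. By Chernoff's bound, for large $K$ and with probability $1-o(1)$, every sensor has at most $\gamma|\Gamma_i|$ pairs of each color.

Consider two adversaries. The first shifts the true configuration by $+t$ as above and corrupts the red pairs accordingly. The second shifts by $-t$ and corrupts the blue pairs. Each reports the truth if (7.1) would be violated. With probability $1-o(1)$, the first acting on $x$ and the second acting on $x'$ produce identical data. So the success probabilities of any estimator against the two sum to at most $1+o(1)$. An adversary that chooses between them by a fair coin proves the claim. ∎

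## Appendix B. Proofs of Lemmas 7.2 and 7.3

**Proof of Lemma 7.2.** (a) Normalize $f$ so that its largest coefficient has absolute value $1$. Such polynomials form a compact set, and their zero sets have measure zero. Hence there is $t>0$, depending only on $d$ and $\beta$, such that $\{x\in B_8:|f(x)|\le2t\}$ has volume less than $\beta/2$ for all of them.

The boxes meeting $A$ lie in $B_8$ and have total volume at least $\beta/2$. One of them therefore contains a point where $|f|>2t$. Since $f$ is $C$-Lipschitz on $B_8$, for large $L$ we have $|f|>t$ on that whole box.

(b) We have $\|y-y_j\|\le2$ for $j\in A$. So the affine function $u\mapsto\|y-u\|^2-\|x-u\|^2$ is at most $6\eta$ in absolute value at each $x_j$, $j\in A$. Its gradient is $2(x-y)$, and part (a) applies. ∎

**Proof of Lemma 7.3.** Let $\mu$ be the density of $Z$. Counting boxes shows that $|Z|\le C\mu$. It also shows that, for $a\in\Omega\cap B_6$ and $2h\le t\le1$,

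$$|Z\cap B(a,t)|\ge c\mu t^d,\qquad \#\big\{j\in Z:\ \big|\|x_j-a\|-1\big|\le t\big\}\le C\mu t. \tag{B.1}$$

From now on, constants may depend on $d$ and $\omega$. We use Lemma 7.2 for finitely many values of $\beta$, which also depend only on $d$ and $\omega$.

Put $D_{ij}=\|y_i-y_j\|^2-\|x_i-x_j\|^2$. Call $i,j\in Z$ *partners* if $\|x_i-x_j\|\le1$ and $|D_{ij}|\le\eta$. For $a\in\Omega\cap B_R$, let

$$U_a=Z\cap B(a,\delta),\qquad V_a=Z\cap B(a,1).$$

By (B.1), we can fix $\delta\le1/4$ so that, for large $L$ and all $i\in Z\cap B(a,2\delta)$, the sets $Z\cap\Gamma_i$ and $V_a$ differ in at most $\omega|V_a|/2$ elements. Consequently,

$$\text{every }i\in Z\cap B(a,2\delta)\text{ has at least }\tfrac{1+\omega}2|V_a|\text{ partners in }V_a. \tag{B.2}$$

*A rigid seed.* This step is a quantitative form of the link between bipartite frameworks and quadrics [8].

Each $l\in U_0$ has at least $c_1\mu$ partners, for a constant $c_1>0$. By Lemma 7.2(a), there is $c_2>0$ such that fewer than $c_1\mu/2$ members of $Z$ lie within $c_2$ of any given hyperplane. So there are at least $(c_1\mu/2)^{d+1}$ ways to choose partners $j_0,\ldots,j_d$ of $l$ such that each is at distance at least $c_2$ from the affine hull of the earlier ones.

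There are at most $(C\mu)^{d+1}$ tuples in all. Hence a single tuple of this kind serves every $l$ in some set $A\subseteq U_0$ with $|A|\ge c\mu$.

Translate the $y_i$ so that $y_{j_0}=0$. Then $\|y_l\|\le2$ for $l\in A$, and $\|y_{j_t}\|\le4$. Let $X$ and $Y$ be the $d\times d$ matrices with rows $x_{j_t}-x_{j_0}$ and $y_{j_t}$, for $1\le t\le d$. Both are bounded. Since $|\det X|\ge c_2^d$, so is $X^{-1}$. The relations $D_{j_tl}-D_{j_0l}=O(\eta)$ read

$$Yy_l=Xx_l+b+O(\eta),\qquad l\in A,$$

for a bounded vector $b$ that does not depend on $l$.

For a unit vector $u$, apply Lemma 7.2(a) to the polynomial $u^T(Xx+b)$. This gives

$$c\le\|X^Tu\|\le C(\|Y^Tu\|+\eta).$$

For small $\eta$, the matrix $Y^{-1}$ is therefore bounded. Thus $y_l=Mx_l+b'+O(\eta)$ on $A$, with $M$ and $b'$ bounded.

Since $D_{j_0l}=O(\eta)$, the quadratic polynomial $\|Mx+b'\|^2-\|x-x_{j_0}\|^2$ is $O(\eta)$ on $A$. By Lemma 7.2(a), $M^TM=I+O(\eta)$, so $M$ is within $O(\eta)$ of its orthogonal polar factor. After a rigid motion, $y_l=x_l+O(\eta)$ on $A$.

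*Growth.* Call $i$ *placed* if $y_i=x_i+O(\eta)$. The implied constant will grow only a bounded number of times.

Suppose that $A\subseteq U_a$ consists of at least $c\mu$ placed sensors. By (B.2), there are at least $\frac{1+\omega}2|A||V_a|$ pairs of partners in $A\times V_a$. The members of $V_a$ with fewer than $\omega|A|/2$ partners in $A$ account for at most $\frac\omega2|A||V_a|$ of these pairs. So at least half of $V_a$ has at least $\omega|A|/2$ partners in $A$, and these sensors are placed by Lemma 7.2(b).

By (B.2) again, every $i\in Z\cap B(a,2\delta)$ has at least $\omega|V_a|/2$ partners in that half. It is therefore placed too. In particular, all of $U_{a'}$ is placed whenever $a'\in\Omega\cap B_R$ and $\|a'-a\|\le\delta$. By (B.1), $|U_{a'}|\ge c\mu$, so the argument can be repeated at $a'$.

The set $\Omega\cap B_R$ is convex and contains $0$. Each of its points is reached from $0$ in at most $\lceil5/\delta\rceil$ such steps, which proves the lemma. ∎
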